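\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Mul}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\Pow}{\mathscr P}
\newcommand{\x}{\mathbf x}
\newcommand{\dotminus}{\mathbin{\dot-}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\Pred}{\operatorname{Pred}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Exact Power of Integer Division and Exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

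\begin{document}
\maketitle

\begin{abstract}\noindent
Shunia proved that the class $S$ generated by addition, integer division,
and $2^x$ omits the integer logarithm and the remainder. We determine $S$
exactly. It consists of the Kalm\'ar elementary functions whose values can
each be obtained from the arguments and from powers of two by a bounded
number of additions, multiplications, and divisions. We also put the two
omissions in sharp form. The shortest term that recovers $n$ from $2^n$ for
all $n\leq M$ has size $\Theta(\log M/\log\log M)$. A fixed term computes
$x\bmod y$ for only $O(N^{2-\delta})$ pairs $y\leq x\leq N$, and computes
the logarithm only on a set of logarithmic density zero. In the positive
direction, addition can be deleted from Shunia's variable-base basis:
\[
  \langle\lfloor x/y\rfloor,\ x^y\rangle=\E.
\]
A family of fixed-base exponentials completes addition and division to a
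basis exactly when two of the bases are multiplicatively independent.
Finally, division and $2^x$ alone represent every elementary predicate.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\N=\{0,1,2,\ldots\}$. For a set $B$ of operations on $\N$, the class
$\langle B\rangle$ consists of the functions defined by finite terms in
variables, natural-number constants, and members of $B$. The set $B$ is a
\emph{substitution basis} for that class. We put $\lfloor x/0\rfloor=0$,
$x\bmod0=x$, and $0^0=1$, and we write $\log$ for $\log_2$.

The class $\E$ of Kalm\'ar elementary functions is obtained from constants,
projections, addition, and truncated subtraction $x\dotminus y$ by
substitution, bounded sums, and bounded products. It contains the
polynomial-time functions and is closed under bounded search and definition
by cases~\cite{Clote}. R\"odding~\cite{Rodding} showed that it has a finite
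basis. Marchenkov~\cite{Marchenkov1980} found the basis
$\{x+1,\lfloor x/y\rfloor,x^y,\varphi\}$, where $\varphi(x,y)$ locates the
lowest zero digit of $y$ in base $x$. He later found one consisting of
$x\dotminus1$, $\lfloor x/y\rfloor$, $2^{x+y}$, and the binary digit sum;
see Volkov~\cite[Introduction]{Volkov}. Mazzanti~\cite{Mazzanti} removed
the digit functions. After further work of Marchenkov~\cite{Marchenkov2007},
Prunescu, Sauras-Altuzarra, and Shunia~\cite[Theorem~1]{PSS} reached
\begin{equation}\label{eq:pss}
  \langle x+y,\ x\bmod y,\ 2^x\rangle=\E.
\end{equation}
Bases with a single binary operation exist, but the known ones are built
for the purpose by coding and case distinctions~\cite[Section~5]{PSS}.

Problem~15 of~\cite{PSS} asks whether the quotient can take the place of
the remainder in~\eqref{eq:pss}. For an integer $b\geq2$, write
\[
  S_b=\langle x+y,\lfloor x/y\rfloor,b^x\rangle,\qquad S=S_2,\qquad
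  \Pow_b=\{b^e:e\in\N\}.
\]
Shunia~\cite{Shunia} solved the problem. His main theorem states that no
$T\in S$ satisfies $T(2^n)=n$ for all $n$, so that $S$ contains neither
$\lfloor\log x\rfloor$ nor $x\bmod y$. He also proved that $xy\in S_b$ and
$S_b\neq\E$ for every $b$, and that
\begin{equation}\label{eq:shunia}
  \langle x+y,\lfloor x/y\rfloor,x^y\rangle=\E,\qquad \Pred(S)=\Pred(\E).
\end{equation}
Here $\Pred(\mathcal C)$ is the set of predicates with characteristic
function in $\mathcal C$. These are the strongest earlier results on the
question known to us. They do not say which functions lie in $S$, or how
closely a term can imitate a function outside it.

We answer the first question in general and the second for the logarithm
and the remainder, and we strengthen both parts of~\eqref{eq:shunia}. For
$y\in\N$ and $\x\in\N^r$, let $\cost_b(y\mid\x)$ be the least number of
additions, multiplications, and integer divisions that produce $y$ when
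$x_1,\ldots,x_r$ and all members of $\Pow_b$ are given free of charge.
Intermediate results may be reused.

\begin{theorem}[Exact description]\label{thm:exact}
Let $b\geq2$. A function $f:\N^r\to\N$ belongs to $S_b$ if and only if
\[
  f\in\E\qquad\text{and}\qquad
  \sup_{\x\in\N^r}\cost_b\bigl(f(\x)\mid\x\bigr)<\infty.
\]
\end{theorem}

The second condition concerns one input at a time. The operations and the
powers of $b$ may depend on $\x$ in any way, and no bound on the powers is
assumed.

In the next statement, terms are formed from $x+y$, $xy$,
$\lfloor x/y\rfloor$, $2^x$, and arbitrary constants. The \emph{size} of a
term is its number of operation symbols.

\begin{theorem}[Sharp incompleteness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] The least size of a term with $T(2^n)=n$ for all $n\leq M$ is
$\Theta(\log M/\log\log M)$. So is the least size of a term with
$T(x,y)=x\bmod y$ for all $x,y\leq M$. The lower bounds also hold for
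straight-line programs.
\item[(b)] For each unary $T\in S$ there is $K$ such that
\[
  \sum_{\substack{2\leq x\leq N\\ T(x)=\lfloor\log x\rfloor}}\frac1x
  =O\bigl((\log\log N)^K\bigr).
\]
For each $K$, some $T\in S$ makes this sum $\Omega((\log\log N)^K)$.
\item[(c)] For each binary $T\in S$ there is $\delta>0$ such that
\[
  \#\{(x,y):1\leq y\leq x\leq N,\ T(x,y)=x\bmod y\}=O(N^{2-\delta}).
\]
For each $\delta>0$, some $T\in S$ makes this count $\Omega(N^{2-\delta})$.
\end{enumerate}
\end{theorem}

A term that was always correct would give order $\log N$ in~(b) and $N^2$
in~(c). Thus every term is wrong almost everywhere, in the sense of
logarithmic density in~(b) and of natural density in~(c).

Integers $a,b\geq2$ are \emph{multiplicatively independent} if $\log_ba$ is
irrational.

\begin{theorem}[Quotient bases]\label{thm:bases}
Integer division and exponentiation form a minimal basis:
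\[
  \langle\lfloor x/y\rfloor,\ x^y\rangle=\E.
\]
For a set $B$ of integers greater than one,
\[
  \langle x+y,\ \lfloor x/y\rfloor,\ b^x\ (b\in B)\rangle=\E
\]
if and only if $B$ contains two multiplicatively independent integers. The
same criterion holds with $xy$ in place of $x+y$.
\end{theorem}

So a variable base is not needed to repair $S$: adjoining $3^x$ is enough.

\begin{theorem}[Predicates without addition]\label{thm:predicates}
For every $b\geq2$,
\[
  \Pred\bigl(\langle\lfloor x/y\rfloor,\ b^x\rangle\bigr)=\Pred(\E).
\]
\end{theorem}

Two tools are used. The first is that $b^f\in S_b$ for \emph{every}
elementary $f$. In~\cite[Remark~6]{Shunia} this is left undecided already
for $2^{x\bmod(y\bmod z)}$. We consider the ring of integer combinations of
positive terms in $xy$, $\lfloor x/y\rfloor$, and $b^x$. An element of this
ring can be divided by a positive term, and a nonnegative element can be
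used as an exponent. A geometric-series identity
from~\cite[Lemma~16]{Shunia} reduces an arbitrary quotient to divisions by
numbers $b^h-1$, and these are positive terms. It follows that the ring
contains all of $\E$.

The second tool is a rescaling lemma. A small output of a computation
without subtraction is determined, up to boundedly many rounding choices,
by the leading digits of the inputs and by a few linear forms in the
lengths of the intermediate values. Counting the values of these forms
gives the sparsity theorem of~\cite{Shunia} with the optimal exponent and
with no dependence on the constants in the term. Solving for them in small
integers bounds the powers needed in Theorem~\ref{thm:exact}. Three devices
here come from~\cite{Shunia}: treating exponential subterms as free powers,
separating small quotients from large ones, and measuring rounding errors
logarithmically. Passing to leading exponents is the familiar
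tropicalization of subtraction-free expressions; see~\cite{FGK}.

Sections~\ref{sec:operations} and~\ref{sec:exponentials} develop the first
tool, and Sections~\ref{sec:rescaling} and~\ref{sec:sparsity} the second.
The four theorems are then proved in order in
Sections~\ref{sec:exact}--\ref{sec:predicates}. The last two sections need
only the first tool.

\section{Basic constructions without addition}\label{sec:operations}

Fix $b\geq2$ and put
\[
  \Mul_b=\langle xy,\lfloor x/y\rfloor,b^x\rangle.
\]
The first lemma is a form of~\cite[Lemma~4]{Shunia}.

\begin{lemma}[Double division]\label{lem:double}
If $p\geq1$ and $N\geq p^2$, then $\lfloor N/\lfloor N/p\rfloor\rfloor=p$.
Hence
\begin{equation}\label{eq:product}
  xy=\fl{\frac N{\lfloor\lfloor N/x\rfloor/y\rfloor}}
  \qquad\bigl(x,y\in\N,\ N\geq(xy)^2\bigr),
\end{equation}
and $\Mul_b\subseteq S_b$.
\end{lemma}

\begin{proof}
Write $N=mp+\rho$ with $0\leq\rho<p$. Then $m\geq p>\rho$, so
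$\lfloor N/m\rfloor=p$. For $xy>0$, the denominator in~\eqref{eq:product}
is $\lfloor N/(xy)\rfloor$. For $xy=0$, both sides vanish. The choice
$N=b^{x+x+y+y}$ gives the inclusion.
\end{proof}

\begin{lemma}[Predecessor and unbalanced sums]\label{lem:unbalanced}
The function $\pred(x)=x\dotminus1$ belongs to $\Mul_b$. There are also
$\sigma_+,\sigma_-\in\Mul_b$ such that
\[
  \sigma_\pm(N,x)=N\pm x\qquad(x\geq1,\ N\geq3x^2).
\]
\end{lemma}

\begin{proof}
Since $b^{2x}\equiv1\pmod{b+1}$, we have
$(b+1)\lfloor b^{2x}/(b+1)\rfloor=b^{2x}-1$. As $x<b^{2x}$, it follows that
\begin{equation}\label{eq:pred}
  \fl{\frac{x\,(b+1)\lfloor b^{2x}/(b+1)\rfloor}{b^{2x}}}
  =\fl{x-\frac x{b^{2x}}}=\pred(x).
\end{equation}
The left side is an $\Mul_b$-term, because $b+1$ is a constant. With
$m=\lfloor N/x\rfloor$, define
\[
  \sigma_+(N,x)=\fl{\frac{N\lfloor m^2/\pred(m)\rfloor}m},\qquad
  \sigma_-(N,x)=\fl{\frac{N^2}{\sigma_+(N,x)}}.
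\]
In the stated range $m\geq3$, so $\lfloor m^2/(m-1)\rfloor=m+1$. By
Lemma~\ref{lem:double}, $\sigma_+(N,x)=N+\lfloor N/m\rfloor=N+x$. Finally,
as in~\cite[Section~8]{Shunia}, the relations $N^2=(N-x)(N+x)+x^2$ and
$x^2<N+x$ give $\sigma_-(N,x)=N-x$.
\end{proof}

\section{Exponentials of elementary functions}\label{sec:exponentials}

Fix an arity $r$. Let $\V$ be the set of $r$-ary functions in $\Mul_b$ that
are positive everywhere, and let $\R$ be the set of their integer linear
combinations. Since $\V$ contains $1$ and is closed under products, $\R$ is
a ring of functions $\N^r\to\Z$. Let $\R^+$ be the set of its nonnegative
members.

\begin{lemma}[Division and exponentiation in the ring]\label{lem:ring}
Let $f\in\R$ and $G\in\V$. Then $f$ is a difference of two members of $\V$,
and $\lfloor f/G\rfloor$ and $f\bmod G$ belong to $\R$. If $f\in\R^+$, then
$b^f\in\V$.
\end{lemma}

\begin{proof}
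Write $f=\pm A_1\pm\cdots\pm A_n$ with $A_i\in\V$. Put $P=A_1\cdots A_n$
and $N=(n+3)P^2\in\V$. Starting from $NG$, add or subtract
$A_1,\ldots,A_n$ in turn. Every partial result is at least
\[
  NG-nP\geq3P^2G,
\]
and hence at least $3A_i^2$ for all $i$. Lemma~\ref{lem:unbalanced}
therefore performs each step in $\Mul_b$. Thus $NG+f\in\V$ and
$NG+f\geq3G$, which gives
\[
  \fl{\frac fG}=\fl{\frac{NG+f}G}-N\in\R,\qquad
  f\bmod G=f-G\fl{\frac fG}\in\R.
\]
The case $G=1$ shows that $N+f\in\V$. Then $f=(N+f)-N$, and
$b^f=\lfloor b^{N+f}/b^N\rfloor$ when $f\geq0$.
\end{proof}

\begin{theorem}[Exponential completeness]\label{thm:exponential}
For every elementary $f$, the function $b^f$ belongs to $\Mul_b$, and $f$
is a difference of two functions in $\Mul_b$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ring}, it suffices to show that $\R^+$ contains every
$r$-ary elementary function. It contains the constants and is closed under
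sums and products. We check the other two operations in~\eqref{eq:pss}.
Let $f,g\in\R^+$.

\smallskip
\noindent\emph{Remainder.}
The function $h=g+\lfloor1/b^g\rfloor=\max\{g,1\}$ lies in $\R^+$. Put
$B=b^{f+1}$. Each of $B$, $B^f$, $B^h$ is a power of $b$ with exponent in
$\R^+$, so it belongs to $\V$. Applying $\pred$ gives $B-1,B^h-1\in\V$.
Write $f=qh+\rho$ with $0\leq\rho<h$. Then
\[
  B^f-1=(B^h-1)\sum_{i=0}^{q-1}B^{\rho+ih}+(B^\rho-1),
  \qquad 0\leq B^\rho-1<B^h-1.
\]
The sum is congruent to $q$ modulo $B-1$, and $q\leq f<B-1$. This yields
Shunia's identity
\[
  \fl{\frac fh}=\fl{\frac{B^f-1}{B^h-1}}\bmod(B-1).
\]
Both divisors on the right lie in $\V$, so $\lfloor f/h\rfloor\in\R$ by
Lemma~\ref{lem:ring}. The equality $f\bmod g=f-g\lfloor f/h\rfloor$ holds
everywhere, including where $g=0$. Hence $f\bmod g\in\R^+$.

\smallskip
\noindent\emph{Base-two exponentiation.}
We change base by the usual congruence; compare~\cite{Mazzanti,Marchenkov2007}.
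The function $G=b^{f+2}-2=\pred(\pred(b^{f+2}))$ belongs to $\V$ and
exceeds $2^f$. Since $b^{f+2}\equiv2\pmod G$,
\[
  2^f=b^{(f+2)f}\bmod G\in\R^+.
\]

By~\eqref{eq:pss}, any elementary function applied to members of $\R^+$
gives a member of $\R^+$. Applying the base-$b$ integer logarithm to
$b^{x_i}\in\V$ shows that each projection $x_i$ is in $\R^+$. Hence so is
every $r$-ary elementary function.
\end{proof}

\begin{remark}
If $\ell$ is any elementary function with $\ell(2^n)=n$, then
$f=\ell(2^f)$ shows that $S$ and $\ell$ together generate $\E$. The decoder
excluded in~\cite{Shunia} is thus all that $S$ lacks.
\end{remark}

\section{A rescaling lemma}\label{sec:rescaling}

An \emph{arithmetic program} of length $s$ has finitely many input nodes,
followed by $s$ gates. Each gate applies addition, multiplication, or
integer division to two earlier nodes, which may coincide. One node is the
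output. A \emph{run} evaluates the program at inputs from $\N$. In an
\emph{adjusted run}, a division gate that obtains the quotient $q$ may pass
on any of
\[
  0,\qquad q\dotminus1,\qquad q,\qquad q+1.
\]
There are at most $4^s$ adjusted runs on given inputs.

For positive reals, write $u\approx_\theta v$ if $|\ln(u/v)|\leq\theta$.
Errors of this kind add under products and real quotients, and the error of
a sum is at most the larger error of its summands. Given an integer
$M\geq1$, put
\begin{equation}\label{eq:eta}
  \eta=\frac1{2\cdot20^sM},\qquad L=1+\lceil\log_b(1/\eta)\rceil,
\end{equation}
so that $b^{1-L}\leq\eta$.

Consider a run with output $o\in\{1,\ldots,M\}$. We use the same letter for
a node and its value. To each nonzero node $v$ attach the integer
$E_v=\lfloor\log_bv\rfloor$ and an indeterminate $X_v$. To each nonzero
gate $w$ attach the following linear forms.
\[
\begin{array}{l|l|l}
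  \text{gate}&\text{carry form}&\text{gap form}\\ \hline
  w=uv&X_w-X_u-X_v&\text{none}\\
  w=u+v,\ u\geq v&X_w-X_u&X_u-X_v\ \text{ if }v>0\\
  w=\lfloor u/v\rfloor&X_u-X_v-X_w&X_w
\end{array}
\]
We also count $X_o$ as a gap form. At the vector $E$, every gap form is
nonnegative and every carry form is $0$ or $1$. For quotients this uses
$\lfloor\log_b\lfloor t\rfloor\rfloor=\lfloor\log_bt\rfloor$ for $t\geq1$.

Call a gap form \emph{short} if its value at $E$ is less than $L$. The form
$X_o$ is short, since $M<b^{L-1}$. An integer vector $E'$ \emph{matches}
the run if the carry forms and short gap forms take the same values at $E'$
as at $E$, and the other gap forms are at least $L$ at $E'$. We do not
require $E'$ to come from a run.

\begin{lemma}[Rescaling]\label{lem:rescaling}
Let $E'$ match a run with output $o\in\{1,\ldots,M\}$, and put $d=E'-E$.
Replace each input $v$ by some $v'\in\N$, where $v'=0$ if $v=0$ and
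$v'\approx_\eta b^{d_v}v$ otherwise. Then some adjusted run on the new
inputs has output $o$.
\end{lemma}

\begin{proof}
We choose the adjustments in order, so that the new value $w'$ of the
$i$th gate is zero if $w=0$, and otherwise satisfies
\begin{equation}\label{eq:invariant}
  w'\approx_{20^i\eta}b^{d_w}w.
\end{equation}
A vanishing sum or product remains zero by induction, and a vanishing
quotient is adjusted to zero. Let $w>0$ and put $\theta=20^{i-1}\eta$. Then
$\eta\leq\theta\leq1/40$, and the nonzero operands have error at most
$\theta$.

If $w=uv$, the carry form gives $d_w=d_u+d_v$, and the error at $w$ is at
most $2\theta$.

If $w=u+v$ with $u\geq v$, then $d_w=d_u$. When $v=0$ or $d_v=d_u$, the
error is at most $\theta$. Otherwise the gap form is not short, so it is at
least $L$ at both $E$ and $E'$. Since
$b^{E'_v}\leq b^{d_v}v<b^{E'_v+1}$, and likewise for $u$, the ratios $v/u$
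and $b^{d_v}v/(b^{d_u}u)$ are both below $b^{1-L}\leq\eta$. Hence
\[
  u'+v'\approx_\theta b^{d_u}u+b^{d_v}v\approx_\eta b^{d_u}(u+v),
\]
and the error is at most $2\theta$.

If $w=\lfloor u/v\rfloor$, then $d_w=d_u-d_v$. The real quotients $t=u/v$
and $t'=u'/v'$ satisfy $t'\approx_{2\theta}b^{d_w}t$. Suppose first that
$t\leq1/(4\theta)$. Then $w<1/\eta\leq b^{L-1}$, so $X_w$ is short and
$d_w=0$. Therefore
\[
  |t'-t|\leq t(\exp(2\theta)-1)\leq4\theta t\leq1,
\]
and an adjustment gives $w'=w$.

Suppose instead that $t>1/(4\theta)$, and take $w'=\lfloor t'\rfloor$.
Either $d_w=0$, or $b^{d_w}t\geq b^{E'_w}\geq b^L$. In both cases
$b^{d_w}t>1/(4\theta)$, so $t'>1/(8\theta)\geq5$. For real $\tau\geq1$ we
have $0\leq\ln(\tau/\lfloor\tau\rfloor)\leq2/\tau$. Thus
\[
  \ln\frac{w'}{b^{d_w}w}
  =\ln\frac{t'}{b^{d_w}t}+\ln\frac tw-\ln\frac{t'}{w'}
  \in[-18\theta,10\theta].
\]
This proves~\eqref{eq:invariant}.

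At the output, $d_o=0$ and $20^s\eta=1/(2M)$. Hence
$|o'-o|\leq M(\exp(1/(2M))-1)<1$, and $o'=o$.
\end{proof}

\section{Sparsity with the optimal exponent}\label{sec:sparsity}

Divide the inputs of a program into parameters $\mathbf p$ and inputs
$z_1,\ldots,z_k$ that range over $\Pow_b$. With $\eta$ as
in~\eqref{eq:eta}, call a set $W$ of parameter tuples \emph{narrow} if, for
all $\mathbf p,\mathbf p'\in W$ and all $j$, either $p_j=p_j'=0$, or
\[
  p_j\approx_\eta p_j'\qquad\text{and}\qquad
  \lfloor\log_bp_j\rfloor=\lfloor\log_bp_j'\rfloor.
\]
Every singleton is narrow.

\begin{theorem}[Uniform sparsity]\label{thm:sparsity}
If $W$ is narrow, an arithmetic program of length $s$ takes at most
\[
  36^sL^{\min\{k,s+1\}}
\]
values in $\{1,\ldots,M\}$ on $W\times\Pow_b^k$, where $L$ is given
by~\eqref{eq:eta}.
\end{theorem}

\begin{proof}
Consider the runs with output in $\{1,\ldots,M\}$. The \emph{type} of a run
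records which gates vanish. For each other gate, it records the value of
the carry form, whether the gap form (if present) is short, and, for an
addition, which operand is taken as the larger. There are at most $9^s$
types.

Runs of one type have the same forms. Write $z_i=b^{e_i}$. The carry forms
determine $E$ successively from its input coordinates, and the parameter
coordinates are constant on $W$. So within a type, $E$ is an affine
function of $(e_1,\ldots,e_k)$. The short gap forms become at most $s+1$
affine functions of $k$ variables, with values in $\{0,\ldots,L-1\}$.
Choose a subfamily whose linear parts are a basis for the span of all their
linear parts. Its values determine the others. Each type therefore splits
into at most $L^{\min\{k,s+1\}}$ classes on which all short gap forms are
constant.

Fix one run in a class, with vector $E'$. Then $E'$ matches every run in
the class, and the inputs of the fixed run are admissible new inputs in
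Lemma~\ref{lem:rescaling}. Indeed, $z_i'=b^{d_{z_i}}z_i$ exactly, while
$d=0$ on the parameters. Every output in the class is thus the output of
one of the at most $4^s$ adjusted runs on these fixed inputs.
\end{proof}

For a fixed program the bound is $O((1+\log_bM)^k)$, whatever the
parameters. The sum $z_1+\cdots+z_k$ shows that the exponent $k$ cannot be
lowered. Theorem~14 of~\cite{Shunia} gives an unspecified exponent
depending on the term. We shall need both the uniformity in the parameters
and the explicit dependence on $s$.

\section{The exact description of the fixed-base classes}\label{sec:exact}

We use a theorem of von zur Gathen and Sieveking~\cite{GS}. Consider a
system of linear equations and weak inequalities with integer data in $n$
unknowns, and let $\Delta\geq1$ bound the absolute values of all minors of
its augmented matrix. If the system has an integer solution, it has one
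with all entries at most $(n+1)\Delta$ in absolute value.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $f$ be given by an $S_b$-term. Then $f$ is elementary. At each input,
the exponential subterms have values in $\Pow_b$, and the constants can be
built from $1=b^0$ and $0=\lfloor1/b\rfloor$ in a fixed number of steps. So
the cost is bounded.

Conversely, let $f\in\E$ have cost at most $s$ everywhere, and put
$k=2s+1$. After padding with unused nodes, each $f(\x)$ is the output of an
arithmetic program of length $s$ on inputs $\x$ and
$z_1,\ldots,z_k\in\Pow_b$. There are finitely many such programs. A program
with a fixed choice of adjustments defines a function in $S_b$, by
Lemmas~\ref{lem:double} and~\ref{lem:unbalanced}. List these functions as
$A_1,\ldots,A_m$, and put $A_0=0$.

\smallskip
\noindent\emph{Bounding the powers.}
Put $M=1+f(\x)+x_1+\cdots+x_r$. We claim that there is an integer $C$,
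independent of $\x$, such that
\begin{equation}\label{eq:witness}
  f(\x)=A_j(\x,b^{e_1},\ldots,b^{e_k})
  \quad\text{for some }j\leq m\text{ and }0\leq e_1,\ldots,e_k\leq CM.
\end{equation}
If $f(\x)=0$, take $j=0$. Otherwise take a run with output $f(\x)$. Impose
on an unknown vector $X$ the conditions that it match this run, that
$X_{x_i}=E_{x_i}$ whenever $x_i>0$, and that $X_{z_i}\geq0$ for all $i$.

This is a system of linear equations and weak inequalities in at most
$r+k+s$ unknowns. Its coefficients have absolute value at most two, its
right-hand sides lie in $[0,L]$, and $E$ solves it. Only one column of the
augmented matrix has unbounded entries, so its minors are $O(L)$. By the
quoted theorem there is an integer solution $E'$ with entries $O(L)$, hence
$O(M)$. The implied constants depend only on $r$ and $s$. Apply
Lemma~\ref{lem:rescaling}, keeping $\x$ and replacing $z_i$ by
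$b^{E'_{z_i}}$. This proves~\eqref{eq:witness}.

\smallskip
\noindent\emph{Assembling one term.}
Let $(j(\x),e_1(\x),\ldots,e_k(\x))$ be the lexicographically least tuple
satisfying~\eqref{eq:witness}. Its entries are elementary functions, by
bounded search. Let $\chi_i$ be the characteristic function of $j(\x)=i$.
By Theorem~\ref{thm:exponential}, the functions $b^{e_l(\x)}$ and
$\chi_i=\lfloor b^{\chi_i}/b\rfloor$ belong to $S_b$. Therefore
\[
  f(\x)=\sum_{i=0}^m\chi_i(\x)\,
  A_i\bigl(\x,b^{e_1(\x)},\ldots,b^{e_k(\x)}\bigr)\in S_b.\qedhere
\]
\end{proof}

In particular, the necessary condition on which the proof in~\cite{Shunia}
rests is also sufficient.

\begin{corollary}
A sequence $g$ has the form $g(n)=T(2^n)$ with $T\in S$ if and only if $g$
is elementary and $g(\N)\subseteq A(\Pow_2^k)$ for some term $A$ in
addition, multiplication, and integer division.
\end{corollary}

\begin{proof}
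Given $T$, replace its outermost exponential subterms by new variables to
obtain $A$. Given $A$, apply Theorem~\ref{thm:exact} to
$g(\lfloor\log\max\{x,1\}\rfloor)$.
\end{proof}

\section{Sharp forms of the negative answer}\label{sec:sharp}

In this section $b=2$. A term or straight-line program with $t$ operations
becomes an arithmetic program of length at most $t$ when each
exponentiation is replaced by a new input ranging over $\Pow_2$. Unless
stated otherwise, its constants become parameters.

\subsection{The size of a partial decoder}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
For the lower bounds, let $M$ be large and assume, as we may, that the
number $t$ of operations is at most $\log M/\log\log M$. If $T(2^n)=n$ for
$n\leq M$, regard the argument as one more input from $\Pow_2$.
Theorem~\ref{thm:sparsity} gives $M\leq36^tL^{t+1}$ with $L=O(\log M)$.
Hence $t\geq(1-o(1))\log M/\log\log M$.

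For the remainder, put $M'=\lfloor M^{1/3}\rfloor$ and let $y$ be the power
of two in $(M/4,M/2]$. Treat both arguments as parameters, and let them
range over the pairs $(y+j,y)$ with $1\leq j\leq M'$. Since
$20^t=M^{o(1)}$, we have $M'/y\leq1/(2\cdot20^tM')$ for large $M$. The
parameter set is therefore narrow for the output bound $M'$. All of
$1,\ldots,M'$ occur as outputs, so $M'\leq36^tL^{t+1}$, again with
$L=O(\log M)$. Thus $t=\Omega(\log M/\log\log M)$.

For the upper bounds, fix any elementary $f$. We construct a term of size
$O(\log M/\log\log M)$ that equals $f$ wherever $f\leq M$. The construction
groups equal digits, as in Yao's method for addition chains~\cite{Yao}. For
$M\geq4$, put
\[
  h=\lceil\tfrac12\log\log M\rceil,\qquad
  m=\lceil\log(M+1)/h\rceil,\qquad p=\lceil m/h\rceil+2^h.
\]
Write $n\leq M$ with $m$ digits in base $2^h$. For each digit value, cut
the increasing list of positions holding it into blocks of length $h$ and
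at most one shorter block. There are at most $p$ blocks. A block $J$ with
digit $c$ contributes $c\sum_{j\in J}2^{hj}$ to $n$, and $c$ is a sum of at
most $h$ powers of two. Padding with zeros gives
\begin{equation}\label{eq:blocks}
  n=\sum_{i=1}^p\Bigl(\sum_{l=1}^hy_{il}\Bigr)\Bigl(\sum_{l=1}^hz_{il}\Bigr),
  \qquad y_{il},z_{il}\in\Pow_2\cup\{0\}.
\end{equation}
This procedure takes polynomial time. So the $\nu$th of the $2ph$ entries
is an elementary function $\gamma(n,M,\nu)$, which we set to zero at
arguments out of range. The function $\gamma(f(\x),M,\nu)$ has cost at most
one. By Theorem~\ref{thm:exact}, it is given by a single term in
$\x,M,\nu$. Substitute this term into~\eqref{eq:blocks}, with constants for
$M$ and $\nu$. The resulting size is
\[
  O(ph)=O(m+h2^h)=O(\log M/\log\log M).\qedhere
\]
\end{proof}

\subsection{The logarithm on typical inputs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
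Let a term for $T$ have $K-1$ exponentiations, and put
$M=\lfloor\log N\rfloor$. Choose an integer $Y$ uniformly from
$[2^M,2^{M+1})$. For $1\leq n\leq M$, the integer
$x_n=\lfloor Y/2^{M-n}\rfloor$ is uniform on $[2^n,2^{n+1})$.

For fixed $Y$, all the numbers $T(x_n)$ are outputs of one arithmetic
program with $K$ inputs from $\Pow_2$ and with $Y$ among its parameters.
The bound in Theorem~\ref{thm:sparsity} does not depend on $Y$. Hence
$T(x_n)=n$ holds for $O((\log M)^K)$ values of $n$, uniformly in $Y$.
Taking expectations gives
\[
  \sum_{n=1}^M2^{-n}\,\#\{x\in[2^n,2^{n+1}):T(x)=n\}=O((\log M)^K).
\]
Since $1/x\leq2^{-n}$ on the $n$th interval, the upper bound follows.

For sharpness, let $K$ be a positive integer. Put
$T(x)=\lfloor\log x\rfloor$ if $x\geq1$ and this number has at most $K$
binary ones, and $T(x)=0$ otherwise. The cost is at most $K$, so $T\in S$
by Theorem~\ref{thm:exact}. There are $\Omega((\log M)^K)$ positive
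integers $n<M$ with at most $K$ ones, and each interval $[2^n,2^{n+1})$
contributes at least $1/2$ to the sum.
\end{proof}

\subsection{The remainder on typical inputs}

Typical remainders are as large as the inputs, so counting small outputs no
longer helps. We show instead that a correct pair nearly satisfies one of a
small number of polynomial equations.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Build the constants of $T$ from powers of two. Then each $T(x,y)$ is an
output of a fixed arithmetic program, of length $s$, whose inputs are $x$,
$y$, and powers of two. Set
\[
  D=8\cdot11^s,\qquad D_1=(D+2)^3,\qquad K=D+2D(D_1+1)+1,\qquad
  \alpha=K^{-s-1}.
\]
We may assume that $N$ is a power of two with $N^\alpha\geq2$. Put
$H_j=N^{\alpha K^j}$ for $0\leq j\leq s+1$, so that $H_{s+1}=N$.

The pairs with $x\bmod y<N/H_0$ number at most
$\sum_{y\leq N}(N/y)(N/H_0+1)=O(N^{2-\alpha}\log N)$. Consider any other
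pair with $T(x,y)=x\bmod y$, and put $q=\lfloor x/y\rfloor$, $\xi=x/N$,
$\zeta=y/N$. Then
\begin{equation}\label{eq:range}
  1/H_0\leq\xi-q\zeta<\zeta\leq\xi\leq1,\qquad1\leq q\leq H_0.
\end{equation}

\smallskip
\noindent\emph{Choosing a scale.}
In the run for this pair, list the value of each division gate. For each
sum of two positive operands, list the ratio of the larger to the smaller.
There are at most $s$ listed numbers, so one of the $s+1$ intervals
$(H_j,H_{j+1}]$ contains none. Put $H=H_j$. Every listed number is at most
$H$ or greater than $H^K$.

\smallskip
\noindent\emph{Approximating the nodes.}
Call a polynomial in $\Z[X,Y]$ \emph{$c$-small} if it is nonzero, has total
degree at most $c$, and the absolute values of its coefficients sum to at
most $H^c$. If its coefficients are nonnegative, then~\eqref{eq:range}
places its value at $(\xi,\zeta)$ in $[H^{-c},H^c]$. A
\emph{$c$-representation} of $w>0$ is a relation
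\[
  w\approx_{cH^{-K}}2^a\,\frac{P(\xi,\zeta)}{Q(\xi,\zeta)},
\]
where $a\in\Z$ and $P,Q$ are $c$-small with nonnegative coefficients. Every
input has a $1$-representation. Suppose the positive operands of a positive
gate have $c$-representations, with $c\geq1$. Then the gate has an
$11c$-representation, as follows.

For a product, or a quotient greater than $H^K$, multiply or divide the two
representations. Removing the floor adds at most $H^{-K}$ to the error. A
quotient at most $H$ is represented by a constant polynomial. For a sum
with a zero operand or with ratio greater than $H^K$, keep the
representation of the larger operand, at an extra error of at most
$H^{-K}$. For a sum with ratio at most $H$, number the two representations
so that $a_1\geq a_2$. Since $H\geq2$,
\[
  2^{a_1-a_2}\leq H\cdot H^{4c}\exp(2c)\leq H^{8c}.
\]
Take $a=a_2$, $P=2^{a_1-a_2}P_1Q_2+P_2Q_1$, and $Q=Q_1Q_2$. These
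polynomials are $11c$-small.

\smallskip
\noindent\emph{A polynomial relation.}
The output $N(\xi-q\zeta)$ thus has a $c$-representation with $c=11^s$. The
number $2^a/N$ is an integer power of two. By~\eqref{eq:range}, it and its
reciprocal are at most $H^{1+2c}\exp(c)\leq H^{5c}$. Absorbing it into $P$
or $Q$ gives $6c$-small polynomials with nonnegative coefficients such that
\[
  \xi-q\zeta\approx_{cH^{-K}}P(\xi,\zeta)/Q(\xi,\zeta).
\]
Put $F=P-(X-qY)Q$. Because $P$ has no negative coefficient,
$F(q,1)=P(q,1)>0$, so $F\neq0$. As $q\leq H$ and $D=8c$, the polynomial $F$
is $D$-small. With $\lambda=H^{-D_1-1}$, we have
\begin{equation}\label{eq:small-value}
  |F(\xi,\zeta)|\leq H^{6c}\bigl(\exp(cH^{-K})-1\bigr)
  \leq H^{6c}\exp(c)H^{-K}\leq H^{D-K}<\lambda^{2D}.
\end{equation}

\smallskip
\noindent\emph{Counting the pairs.}
Fix $j$ and a $D$-small polynomial $F$. Let $A(Y)\in\Z[Y]$ be its leading
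coefficient as a polynomial in $X$. If $\zeta$ is farther than $\lambda$
from every complex root of $A$, then $|A(\zeta)|\geq\lambda^D$. If, in
addition, $\xi$ is farther than $\lambda$ from every complex root of
$F(X,\zeta)$, then $|F(\xi,\zeta)|\geq\lambda^{2D}$. Also $\lambda N\geq1$,
since $H^K\leq N$. So~\eqref{eq:small-value} holds for at most
$2DN(2\lambda N+1)\leq6D\lambda N^2$ pairs.

There are at most $(3H^D)^{(D+1)^2}\leq H^{D_1}$ choices of $F$. Summing
over $F$ and $j$ gives at most $6D(s+1)N^2/H_0$ pairs. Together with the
pairs discarded earlier, this proves the upper bound with
$\delta=\alpha/2$.

\smallskip
\noindent\emph{Sharpness.}
For an integer $m\geq1$, consider the form
\[
  P(x,y)=(x-y)y^{2m-1}+(2x-3y)^{2m}.
\]
It is positive for real $x,y\geq0$ not both zero. This is clear for $x>y$,
and for $x\leq y$ it follows from $(3y-2x)^{2m}\geq(3y-2x)y^{2m-1}$.
P\'olya's theorem~\cite{Polya} states that, for a form with this property,
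$(x+y)^lP(x,y)$ has nonnegative coefficients for some $l\in\N$. Hence
\[
  T(x,y)=\fl{\frac{(x+y)^lP(x,y)}{(x+y)^ly^{2m-1}}}
\]
belongs to $S$. If $|2x-3y|<y^{1-1/(2m)}$, then $y<x<2y$ and
$T(x,y)=x-y=x\bmod y$. There are $\Omega(N^{2-1/(2m)})$ such pairs with
$N/4\leq y\leq N/2$, and $m$ is arbitrary.
\end{proof}

\section{Two independent bases and a two-operation basis}\label{sec:bases}

Multiplication enters Theorem~\ref{thm:exponential} only as a way to exceed
several inputs at once.

\begin{lemma}[Removal of multiplication]\label{lem:majorant}
For every elementary $f$ and every $b\geq2$, there is
$G_{b,f}\in\langle\lfloor x/y\rfloor,b^x\rangle$ such that
\[
  G_{b,f}(m,\x)=b^{f(\x)}\qquad\text{whenever }m\geq\max_ix_i.
\]
\end{lemma}

\begin{proof}
Take an $\Mul_b$-term for $b^f$. Put $\tau_0(m)=m$ and
$\tau_{j+1}(m)=b^{\tau_j(m)}$. These numbers increase strictly with $j$,
and $\tau_j^2\leq\tau_{j+2}$. By induction on the term, there is a fixed
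$j$ such that every subterm has value at most $\tau_j(m)$ whenever
$m\geq\max_ix_i$. Replace each product by~\eqref{eq:product} with
$N=\tau_{j+2}(m)$.
\end{proof}

The next lemma is the classical density of the ratios $a^u/b^v$, with an
elementary bound on the exponents.

\begin{lemma}[Recovery from two bases]\label{lem:two-bases}
If $a,b\geq2$ are multiplicatively independent, there are elementary
functions $u,v$ such that
\[
  n=\fl{a^{u(n)}/b^{v(n)}}\qquad(n\in\N).
\]
\end{lemma}

\begin{proof}
For $n=0$ take $(u,v)=(0,1)$. For $n\geq1$, put
\[
  \vartheta=\log_ba,\qquad I=[\log_bn,\log_b(n+1)),\qquad
  Q=b(n+1),\qquad J=4ba^Q.
\]
The length of $I$ lies in $(1/Q,1]$. Dirichlet's approximation theorem
gives integers $1\leq q\leq Q$ and $p\geq0$ with
$\gamma=|q\vartheta-p|<1/Q$. The positive integers $a^q$ and $b^p$ are
distinct, so the ratio of the larger to the smaller is at least $1+a^{-q}$.
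Thus $\gamma\geq\log_b(1+a^{-Q})>2/J$.

The numbers $j(q\vartheta-p)$, for $n\leq j\leq n+J$, form a progression
whose span has length greater than two. This span contains an integer
translate of $I$. Since the step $\gamma$ is shorter than $I$, some member
of the progression lies in that translate. With $u=jq$, we obtain $v\in\Z$
such that $u\vartheta-v\in I$, that is,
\[
  n\leq a^u/b^v<n+1.
\]
Now $a^u\geq2^n\geq n+1$ forces $v>0$, and $b^v\leq a^u$ gives $v\leq au$.
Both exponents are at most $aQ(n+J)$, so a bounded search finds them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Let $a,b$ be multiplicatively independent. Suppose a class generated by
elementary operations contains $\lfloor x/y\rfloor$, $a^x$, $b^x$, and a
function $\mu(x,y)\geq\max\{x,y\}$. Iterating $\mu$ gives a term
$m(\x)\geq\max_ix_i$. For every elementary $f$,
Lemmas~\ref{lem:majorant} and~\ref{lem:two-bases} give
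\[
  f(\x)=\fl{\frac{G_{a,\,u\circ f}(m(\x),\x)}{G_{b,\,v\circ f}(m(\x),\x)}}.
\]
The class is therefore $\E$. If addition is available, take $\mu=x+y$. If
multiplication is available, take $\mu=a^xa^y$. In
$\langle\lfloor x/y\rfloor,x^y\rangle$, take $a=2$, $b=3$, and
\[
  \mu(x,y)=\bigl(2^{2^x}\bigr)^{2^y}=2^{2^{x+y}}.
\]

This last basis is minimal, since neither operation alone gives $x+1$. A
term in division alone never exceeds the largest of its inputs and
constants. The values of a unary term in exponentiation alone are powers of
$x$ or powers of one fixed constant.

Finally, suppose no two members of $B$ are independent. The exponent
vectors of their prime factorizations are then proportional, so all members
of $B$ are powers of one integer $c\geq2$. The generated class is contained
in $S_c$, with either addition or multiplication. By
\cite[Corollary~15]{Shunia}, or by Theorem~\ref{thm:sparsity}, no $T\in S_c$
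satisfies $T(c^n)=n$ for all $n$. Hence $S_c\neq\E$.
\end{proof}

\begin{remark}[Constants]
The basis $\{\lfloor x/y\rfloor,x^y\}$ needs only the constants $2$ and
$3$. The numbers they generate are unbounded. They are closed under
products by~\eqref{eq:product}, and then under predecessor
by~\eqref{eq:pred} with $b=2$, so they exhaust $\N$. One constant $c$ never
suffices, because both operations preserve $\{0\}\cup\{c^e:e\in\N\}$.
\end{remark}

\section{Elementary predicates from division and one exponential}
\label{sec:predicates}

Each term in $\langle\lfloor x/y\rfloor,b^x\rangle$ is bounded by a
function of a single variable, so the class has no term exceeding two
independent inputs. For truth values, however, we can test which input is
largest and use that one.

\begin{proof}[Proof of Theorem~\ref{thm:predicates}]
The term $\neg x=\lfloor1/b^x\rfloor$ equals one at zero and zero
elsewhere. On $\{0,1\}$, the quotient $\lfloor p/q\rfloor$ is conjunction.
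The predicates of the class are therefore closed under Boolean operations,
and they include $t\neq0$ for every term $t$. In particular they include
$x\geq y$, which is equivalent to $\lfloor b^x/b^y\rfloor\neq0$.

Let $P$ be an elementary predicate of arity $r$, with characteristic
function $\chi$. By Lemma~\ref{lem:majorant},
\[
  P(\x)\ \Longleftrightarrow\
  \bigvee_{i=1}^r\Bigl(\ \bigwedge_{j=1}^r(x_i\geq x_j)\ \wedge\
  \fl{G_{b,\chi}(x_i,\x)/b}\neq0\Bigr).
\]
So $\chi$ belongs to the class. The other inclusion holds because both
generators are elementary.
\end{proof}

\section*{AI Assistance Disclosure}
This paper, including its proofs, was written by Claude, an AI model made
by Anthropic.

\begin{thebibliography}{99}

\bibitem{Clote}
P.~Clote, Computation models and function algebras, in \emph{Handbook of
Computability Theory}, North-Holland, 1999, 589--681.

\bibitem{FGK}
S.~Fomin, D.~Grigoriev, and G.~Koshevoy, Subtraction-free complexity,
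cluster transformations, and spanning trees, \emph{Found. Comput. Math.}
16 (2016), 1--31.

\bibitem{GS}
J.~von zur Gathen and M.~Sieveking, A bound on solutions of linear integer
equalities and inequalities, \emph{Proc. Amer. Math. Soc.} 72 (1978),
155--158.

\bibitem{Marchenkov1980}
S.~S. Marchenkov, A superposition basis in the class of Kal'mar elementary
functions, \emph{Math. Notes} 27 (1980), 161--166.

\bibitem{Marchenkov2007}
S.~S. Marchenkov, Superpositions of elementary arithmetic functions,
\emph{J. Appl. Ind. Math.} 1 (2007), 351--360.

\bibitem{Mazzanti}
S.~Mazzanti, Plain bases for classes of primitive recursive functions,
\emph{Math. Log. Q.} 48 (2002), 93--104.

\bibitem{Polya}
G.~P\'olya, \"Uber positive Darstellung von Polynomen,
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 73 (1928), 141--145.

\bibitem{PSS}
M.~Prunescu, L.~Sauras-Altuzarra, and J.~M. Shunia, A minimal substitution
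basis for the Kalm\'ar elementary functions, arXiv:2505.23787, revised
January 2026.

\bibitem{Rodding}
D.~R\"odding, \"Uber die Eliminierbarkeit von Definitionsschemata in der
Theorie der rekursiven Funktionen, \emph{Z. Math. Logik Grundlagen Math.}
10 (1964), 315--330.

\bibitem{Shunia}
J.~M. Shunia, On integer-division bases for the Kalm\'ar elementary
functions, arXiv preprint, October 2026.

\bibitem{Volkov}
S.~Volkov, \emph{Finite Bases with Respect to the Superposition in Classes
of Elementary Recursive Functions}, dissertation, Moscow State University,
2009; arXiv:1611.04843.

\bibitem{Yao}
A.~C.-C. Yao, On the evaluation of powers, \emph{SIAM J. Comput.} 5 (1976),
100--103.

\end{thebibliography}

\end{document}
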